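\documentclass{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Transplantation for general orthogonal polynomials]{Transplantation theorems for general orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Transplantation, orthogonal polynomials, generalized Jacobi weights, Szeg\H{o} function, weighted norm inequalities}
\subjclass[2020]{Primary: 42C10. Secondary: 42C05, 42B20}

\begin{document}

\begin{abstract}
We prove transplantation theorems for general orthogonal polynomials on an interval. The weighted theorem for coefficients, known for Jacobi polynomials, holds for any two uniformly bounded systems whose weights differ by finitely many power, logarithmic or jump singularities. Among doubling measures, uniform boundedness is also necessary for uniform weak $(1,1)$ estimates. For a class of rough weights, which may have dense sets of singularities, we show that series can always be transplanted, and that coefficients can be transplanted in $\ell^p$ if and only if the relative phase of the Szeg\H{o} functions is an $\ell^p$-multiplier.
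\end{abstract}

\maketitle

\section{Introduction}
Let $\mu$ be a finite positive measure on $[0,\pi]$ with infinite support. For $n\in\N=\{0,1,2,\dots\}$, let $\mathcal{C}_n$ be the space of cosine polynomials of degree at most $n$, and let $P_n^\mu\in\mathcal{C}_n$ be the orthonormal polynomials of $\mu$, with positive leading coefficients. In the variable $\cos x$ these are arbitrary orthonormal polynomials on $[-1,1]$. Functions on $[0,\pi]$ will be identified with even functions on $\T=\mathbb{R}/2\pi\mathbb{Z}$.

If $d\mu=W\,dx$ with $W>0$ a.e., the functions $p_n^W=\sqrt{W}\,P_n^W$ form an orthonormal basis of $L^2(0,\pi)$. The choice $W=1$ gives the cosines, and $W=(\sin\frac x2)^{2\alpha+1}(\cos\frac x2)^{2\beta+1}$ gives the Jacobi system. Put
\[
\mathcal{F}_Wf=\sum_{m=0}^\infty f(m)p_m^W,\qquad f\in\ell^2(\N).
\]
For two weights $V$ and $W$, the operator $T_V^W=\mathcal{F}_W^{-1}\mathcal{F}_V$ transplants coefficients, and $\mathcal{F}_W\mathcal{F}_V^{-1}$ transplants series.

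The first operator makes sense for arbitrary measures. If $h\in L^2(\mu)$ is nonzero $\mu$-a.e. and $d\nu=|h|^2d\mu$, then $\{hP_n^\nu\}$ is an orthonormal basis of $L^2(\mu)$. Hence the kernel
\[
K(n,m)=\int P_m^\mu\,\overline{h}\,P_n^\nu\,d\mu
\]
defines a unitary operator $T_{\mu,h}$ on $\ell^2(\N)$, with inverse $T_{\nu,1/h}$. It equals $T_V^W$ when $d\mu=V\,dx$ and $h=\sqrt{W/V}$.

A transplantation theorem asserts that such an operator is bounded for $p\ne2$, so that norm inequalities pass from one system to the other. After Guy's work on Hankel transforms \cite{Guy}, theorems for series and for coefficients were found by Askey and Wainger \cite{AW1,AW2} in the ultraspherical case and by Askey \cite{A1,A2} in the Jacobi case. Muckenhoupt \cite{Mu} obtained far-reaching weighted versions for series. For coefficients, $A_p$ weights were introduced by Betancor, Castro, Fari\~na and Rodr\'{\i}guez-Mesa \cite{Bet}. Arenas, Ciaurri and Labarga \cite{ACL} then treated Jacobi parameters $\ge-1/2$, and their paper is our starting point. See \cite{St} for a survey.

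These results rest on special function identities, on a differential equation, or on detailed asymptotics, which are also the hypothesis of Gilbert's abstract theorem \cite{Gi}. They leave open which orthogonal polynomials admit transplantation. As far as we know, this has not been settled even for generalized Jacobi weights, although mean convergence for those goes back to Badkov \cite{Ba}. Related results for Jacobi matrices include $\ell^p$ bounds for wave operators of quickly decaying potentials \cite{Cu}, and the $\ell^2$ theory of connection matrices and wave operators \cite{WO,DY}. Our purpose is to answer the question for large classes of measures, by means of necessary and sufficient conditions.

We need a few definitions. The spaces $\ell^p(\N,w)$ and $\ell^{1,\infty}(\N,w)$, the Muckenhoupt classes $A_p(\N)$ and $A_p(0,\pi)$, and the characteristic $[w]_{A_p}$ have their usual meaning. Let $\Xi=-\Xi$ be a finite nonempty subset of $\T$, and let $d(x)$ be the distance from $x$ to $\Xi$. An even, nowhere vanishing $C^2$ function $h:\T\setminus\Xi\to\mathbb{C}$ is \emph{admissible with constant $B$} if $\#\Xi\le B$ and
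\[
|h'|\le B\frac{|h|}{d},\qquad |h''|\le B\frac{|h|}{d^2},\qquad
\frac{|h(x)|}{|h(y)|}\le B\Big(1+\frac{|x-y|}{\min\{d(x),d(y)\}}\Big)^B .
\]
Products and quotients of admissible functions are admissible. Examples are $\prod_j|\cos x-\cos a_j|^{\gamma_j}$, similar products of logarithms, and step functions. Our only hypothesis on a measure will be
\begin{equation}\label{eq:B}
\int_{\{d\le\delta\}}(P_n^\mu)^2\,d\mu\le A\delta,\qquad n\in\N,\quad\delta>0.
\end{equation}
It holds whenever the functions $p_n^W$ are uniformly bounded near $\Xi$.

\begin{thm}\label{thm:general}
Let $h\in L^2(\mu)$ be admissible with constant $B$, and let $d\nu=|h|^2d\mu$.
\begin{enumerate}
\item[i)] If $\mu$ satisfies \eqref{eq:B}, then $T_{\mu,h}$ is of weak type $(1,1)$, and hence bounded on $\ell^p(\N)$ for $1<p\le2$.
\item[ii)] If $\mu$ and $\nu$ satisfy \eqref{eq:B}, then for $1<p<\infty$ and $w\in A_p(\N)$,
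\[
\|T_{\mu,h}f\|_{\ell^p(\N,w)}\le C[w]_{A_p}^{\max\{1,1/(p-1)\}}\|f\|_{\ell^p(\N,w)} .
\]
Moreover, $T_{\mu,h}$ maps $\ell^1(\N,w)$ into $\ell^{1,\infty}(\N,w)$ for $w\in A_1(\N)$.
\end{enumerate}
The bounds depend on $\mu$ and $h$ only through $A$ and $B$.
\end{thm}

The main theorem of \cite{ACL} is the case of two Jacobi weights, with $\Xi=\{0,\pi\}$. In Theorem \ref{thm:general} the measure need not be smooth, absolutely continuous, or in the Szeg\H{o} class.

There is a converse. Write $I(x,\delta)=[x-\delta,x+\delta]\cap[0,\pi]$, and call $\mu$ doubling if $\mu(I(x,2\delta))\le C\mu(I(x,\delta))$ for $x\in[0,\pi]$ and $\delta>0$.

\begin{thm}\label{thm:converse}
For a doubling measure $\mu$ the following are equivalent.
\begin{enumerate}
\item[a)] $d\mu=W\,dx$ and $\sup_n\|p_n^W\|_\infty<\infty$.
\item[b)] For each $B$, the operators $T_{\mu,h}$ with $h\in L^2(\mu)$ admissible with constant $B$ are uniformly of weak type $(1,1)$.
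\item[c)] The operators $T_{\mu,h}$ with $h(x)=\cos x-\cos a$, $a\in[0,\pi]$, are uniformly of weak type $(1,1)$.
\end{enumerate}
\end{thm}

Next we allow a rough quotient $W/V$. For $r=1,2$, let $\Lambda_r$ be the Besov space of those $\beta\in L^r(\T)$ such that
\[
\|\beta(\cdot+t)+\beta(\cdot-t)-2\beta\|_r\le C|t|^{1/r}.
\]
It is invariant under the conjugation $\beta\mapsto\widetilde\beta$, and $BV\subset\Lambda_1\subset\Lambda_2$. We write $W\in\mathcal{G}_r$ if $b=\frac12\log W$ belongs to $\Lambda_r$ and
\begin{equation}\label{eq:RH}
\operatorname*{ess\,sup}_Ib\le C+\frac1{|I|}\int_Ib\qquad\text{for every arc }I.
\end{equation}
For Jacobi weights, \eqref{eq:RH} means precisely that $\alpha,\beta\ge-1/2$. The classes $\mathcal{G}_1\subset\mathcal{G}_2$ are closed under products and positive powers. They contain the weights of bounded variation that are bounded away from zero, and $\mathcal{G}_2$ contains the positive H\"older weights of order $1/2$.

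\begin{thm}\label{thm:series}
If $W\in\mathcal{G}_2$, the functions $p_n^W$ are uniformly bounded. If $V,W\in\mathcal{G}_2$, $1<p<\infty$ and $v\in A_p(0,\pi)$, then for all finite sums
\[
\frac1C\Big\|\sum c_np_n^V\Big\|_{L^p(v)}\le\Big\|\sum c_np_n^W\Big\|_{L^p(v)}\le C\Big\|\sum c_np_n^V\Big\|_{L^p(v)}.
\]
\end{thm}

Thus each of these systems is a basis of $L^p(v)$ with the same multipliers as the cosine system. In particular it satisfies the Littlewood--Paley and Marcinkiewicz theorems. For coefficients there is exactly one obstruction.

\begin{thm}\label{thm:phase}
Let $V,W\in\mathcal{G}_2$, $1<p<\infty$, and $\Theta=\exp\big(\frac i2\widetilde{\log(V/W)}\big)$.
\begin{enumerate}
\item[i)] $T_V^W$ is bounded on $\ell^p(\N)$ if and only if $\Theta$ is a Fourier multiplier of $\ell^p(\mathbb{Z})$.
\item[ii)] If $V,W\in\mathcal{G}_1$ and $w\in A_p(\N)$, then $T_V^W$ is bounded on $\ell^p(\N,w)$ if and only if the Toeplitz matrix $(\widehat\Theta(n-m))_{n,m\ge0}$ is. The same equivalence holds for the weak type $(1,1)$ with respect to $w\in A_1(\N)$.
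\end{enumerate}
\end{thm}

As an application, consider the weights
\begin{equation}\label{eq:GJ}
W(x)=H(x)\exp\int\log|\cos x-\zeta|\,d\tau(\zeta),
\end{equation}
where $\log H$ is Lipschitz and $\tau$ is any finite positive measure with compact support in $\mathbb{C}$. Finitely many atoms in $[-1,1]$ give generalized Jacobi weights. Writing $\zeta=(\xi+1/\xi)/2$ with $|\xi|\le1$, we see that $|\cos x-\zeta|$ is a multiple of $|1-\xi e^{ix}||1-\overline\xi e^{ix}|$. The function $\log|1-\xi e^{ix}|$ differs from $\log(1-|\xi|+|x+\arg\xi|)$ by a bounded amount, so it satisfies \eqref{eq:RH} uniformly in $\xi$. Its conjugate $\arg(1-\xi e^{ix})$ has variation at most $2\pi$. Therefore $W\in\mathcal{G}_1$, and for two such weights $\Theta\in BV$. Since $\widehat\Theta(k)=(2\pi ik)^{-1}\int e^{-ikt}d\Theta(t)$ for $k\ne0$, the Toeplitz matrix is, off the diagonal, an average of modulated discrete Hilbert transforms. These are bounded on $\ell^p(\N,w)$ for $w\in A_p(\N)$ by \cite{HMW}. We obtain the following.

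\begin{cor}
For any two weights of the form \eqref{eq:GJ} and $1<p<\infty$, coefficients can be transplanted in $\ell^p(\N,w)$ for all $w\in A_p(\N)$, and series in $L^p(v)$ for all $v\in A_p(0,\pi)$.
\end{cor}

So a dense set of algebraic zeros does no harm. A dense set of jumps separates the two kinds of transplantation.

\begin{cor}\label{cor:jumps}
Let $W$ be of bounded variation and bounded away from zero, with jumps dense in some interval. Then Theorem \ref{thm:series} applies to $W$, but $T_W^1$ is unbounded on $\ell^p(\N)$ for every $p\in(1,\infty)\setminus\{2\}$.
\end{cor}

Throughout, $M$ is the Hardy--Littlewood maximal operator and $\langle f\rangle_I$ is the mean of $f$ over $I$. On $\T$ we put $z=e^{ix}$, and norms, inner products and convolutions refer to $dx/2\pi$. We fix an even real $\psi\in C^\infty(\mathbb{R})$, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. For $R\ge1$ the kernel $\Phi_R(t)=\sum_j\psi(j/R)e^{ijt}$ has degree less than $R$, and
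\begin{equation}\label{eq:Phi}
|\Phi_R(t)|+R^{-1}|\Phi_R'(t)|\le C_NR(1+R|t|)^{-N},\qquad |t|\le\pi,\quad N\in\N .
\end{equation}

\section{Proof of Theorem \ref{thm:general}}
Write $T=T_{\mu,h}$. For a bounded even function $\eta$, let $T_\eta$ and $E_\eta^\mu$ be the operators with kernels
\[
K_\eta(n,m)=\int\eta P_m^\mu\,\overline h\,P_n^\nu\,d\mu,\qquad
E^\mu_\eta(n,m)=\int\eta P_m^\mu P_n^\mu\,d\mu .
\]
Then $T_{\eta\eta'}=T_\eta E^\mu_{\eta'}=E^\nu_\eta T_{\eta'}$.

Put $\chi_0=1$. For $k\ge1$ choose a smooth even $\chi_k$ that equals $1$ on $\{d\le2^{-k}\}$, vanishes on $\{d\ge2^{1-k}\}$, and satisfies $|\chi_k^{(i)}|\le C2^{ki}$ for $i\le2$. A \emph{bump of order $k$} is an even $C^2$ function supported in $\{2^{-k-1}\le d\le2^{2-k}\}$ that satisfies derivative bounds of the same form. An example is $\eta_k=\chi_k-\chi_{k+1}$. The next estimates, proved in Section \ref{sec:loc}, take the place of the usual size and regularity conditions.

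\begin{propo}\label{propo:loc}
Let $\eta$ be a bump of order $k$. If $\mu$ satisfies \eqref{eq:B}, then
\begin{gather}
|E^\mu_{\chi_k}(n,m)|\le C2^{-k}(1+2^{-k}|n-m|)^{-2},\label{eq:E}\\
\sum_{n:\,|n-m|>L}|K_\eta(n,m)|^2\le C2^{-k}(1+2^{-k}L)^{-4},\qquad L\in\N.\label{eq:tail}
\end{gather}
If $\nu$ also satisfies \eqref{eq:B}, then
\begin{equation}\label{eq:point}
|K_\eta(n,m)|\le C2^{-k}(1+2^{-k}|n-m|)^{-2},\qquad |K_{\chi_k}(n,m)|\le C2^{-k}.
\end{equation}
\end{propo}

We combine them with a form of the criterion of Duong and McIntosh \cite{DM}. Here $e_m$ is the $m$-th unit sequence.

\begin{lem}\label{lem:DM}
Assume \eqref{eq:E}. Let $S$ be a sublinear operator, bounded on $\ell^2(\N)$, such that
\[
\sum_{n:\,|n-m|>2^{k+1}}|S(e_m-E^\mu_{\chi_k}e_m)(n)|\le C,\qquad k,m\in\N.
\]
Then $S$ is of weak type $(1,1)$.
\end{lem}

\begin{proof}
Let $f$ be finitely supported and $t>0$. Consider the maximal dyadic intervals $I\subset\N$ with $\langle|f|\rangle_I>t$. They satisfy $\langle|f|\rangle_I\le2t$ and $\sum|I|\le\|f\|_1/t$, and $|f|\le t$ outside their union. Put $g_I=E^\mu_{\chi_k}(f\one_I)$, where $|I|=2^k$. By \eqref{eq:E}, $|\langle g_I,u\rangle|\le Ct\sum_{n\in I}Mu(n)$ for $u\in\ell^2(\N)$, so $\|\sum g_I\|_2^2\le Ct\|f\|_1$. Hence
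\[
f=g+\sum_I(f\one_I-g_I),\qquad\|g\|_2^2\le Ct\|f\|_1 .
\]
The $\ell^2$ bound handles $g$. By hypothesis, $\sum_I|S(f\one_I-g_I)|$ has $\ell^1$ norm at most $C\|f\|_1$ outside $\bigcup5I$. Chebyshev's inequality finishes the proof.
\end{proof}

To prove i), note that $T-TE^\mu_{\chi_k}=\sum_{i<k}T_{\eta_i}$. By \eqref{eq:tail} and the Cauchy--Schwarz inequality on dyadic annuli,
\[
\sum_{i<k}\ \sum_{n:\,|n-m|>2^k}|K_{\eta_i}(n,m)|\le C\sum_{i<k}\sum_{l\ge k}2^{l/2}\,2^{-i/2}\,2^{-2(l-i)}\le C.
\]
So Lemma \ref{lem:DM} applies to $T$.

For ii) we introduce
\[
\mathcal{N}f(n)=\sup_{j\ge0}\ \max_{|n'-n|\le2^j}|T_{\chi_j}f(n')|\ge|Tf(n)|.
\]
Since $T_{\chi_j}=E^\nu_{\chi_j}T$, estimate \eqref{eq:E} for $\nu$ gives $\mathcal{N}f\le CM(Tf)$. Thus $\mathcal{N}$ is bounded on $\ell^2(\N)$. The function $\chi_j(1-\chi_k)=\sum_{i<k}\chi_j\eta_i$ vanishes for $j>k$, and each $\chi_j\eta_i$ is a bump of order $i$, because it vanishes for $j>i+1$. By \eqref{eq:point},
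\begin{equation}\label{eq:small}
|K_{\chi_j(1-\chi_k)}(n,m)|\le C2^k|n-m|^{-2}.
\end{equation}
Consequently $\mathcal{N}(e_m-E^\mu_{\chi_k}e_m)(n)\le C2^k|n-m|^{-2}$ for $|n-m|>2^{k+1}$. By Lemma \ref{lem:DM}, $\mathcal{N}$ is of weak type $(1,1)$.

We now follow Lerner's argument \cite{Le}. For a dyadic interval $I$, put $I^*=\{n\in\N:\operatorname{dist}(n,I)\le|I|\}$ and $2^k=2|I|$. We have
\[
T(f\one_{\N\setminus I^*})=T_{\chi_k}f-T_{\chi_k}(f\one_{I^*})+T_{1-\chi_k}(f\one_{\N\setminus I^*}).
\]
So \eqref{eq:point} and \eqref{eq:small} give
\begin{equation}\label{eq:grand}
\max_I|T(f\one_{\N\setminus I^*})|\le\mathcal{N}f(n)+CMf(n),\qquad n\in I^*.
\end{equation}
Fix a dyadic interval $J$. For a large $C_0$, the set
\[
\Omega=\{n\in J:\mathcal{N}(f\one_{J^*})(n)+M(f\one_{J^*})(n)>C_0\langle|f|\rangle_{J^*}\}
\]
has at most $|J|/2$ points. If $I$ is a maximal dyadic interval in $\Omega$, then $I^*\subset J^*$ and $I^*$ meets $J\setminus\Omega$. Applying \eqref{eq:grand} to $f\one_{J^*}$, we get
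\[
|T(f\one_{J^*})|\one_J\le C\langle|f|\rangle_{J^*}\one_J+\sum_I|T(f\one_{I^*})|\one_I .
\]
Start with any $J=[0,2^l)$ containing the support of $f$, and iterate. This yields $|Tf|\le C\sum_{I\in\mathcal{S}}\langle|f|\rangle_{I^*}\one_I$ on $J$, where $\mathcal{S}$ is sparse: its members $I$ contain pairwise disjoint sets with at least $|I|/2$ points. Sparse operators satisfy both estimates in ii), uniformly in $\mathcal{S}$; see \cite{Le,DLR}, applied to step functions. It remains to let $l\to\infty$. \qed

\section{Proof of Theorem \ref{thm:converse}}
Theorem \ref{thm:general} shows that a) implies b). The functions $\cos x-\cos a$ are admissible with an absolute constant and $\Xi=\{\pm a\}$, so b) implies c).

Assume c), and write $P_n=P_n^\mu$. We use the estimate of Mastroianni and Totik for doubling measures \cite{MT,To}:
\begin{equation}\label{eq:MT}
\Sigma_n(x):=\sum_{j\le n}P_j(x)^2\simeq\frac1{\mu(I(x,1/n))},\qquad n\ge1,\quad x\in[0,\pi].
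\end{equation}
For $h=\cos x-\cos a$, the function $hP_{n-1}^\nu$ is a unit vector of $\mathcal{C}_n$ that vanishes at $a$ and is orthogonal to the elements of $\mathcal{C}_{n-1}$ vanishing at $a$. It is therefore a multiple of $P_n-P_n(a)\Sigma_{n-1}(a)^{-1}\sum_{j<n}P_j(a)P_j$. Normalizing, we find
\begin{equation}\label{eq:Chr}
|T_{\mu,h}e_m(n-1)|=\frac{|P_m(a)P_n(a)|}{\sqrt{\Sigma_{n-1}(a)\Sigma_n(a)}},\qquad m<n.
\end{equation}
We need a lower bound for $|P_n|$ that holds for a fixed proportion of the indices.

By symmetry we may take $a\in[0,\pi/2]$. Let $R$ be a large integer and $\Gamma=1/\mu(I(a,1/R))$. Consider the measure on $[0,\pi]$, symmetric about $\pi/2$, whose image under $y\mapsto|\pi-2y|$ is $\mu$. It is doubling, and its orthonormal polynomials satisfy $S_{2n}(y)=\pm P_n(\pi-2y)$. Put $y=(\pi-a)/2\in[\pi/4,\pi/2]$ and
\[
L_n(t)=\sum_{j\le2n}S_j(y)S_j(t),\qquad R<n\le2R .
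\]
By \eqref{eq:MT} for this measure, $L_n(y)\simeq\Gamma$ and $|L_n(t)|\le C\Gamma(1+R|t-y|)^C$. Since $L_n=\Phi_{8R}*L_n$, \eqref{eq:Phi} gives $|L_n'(t)|\le CR\Gamma$ for $|t-y|\le1/R$. Thus $L_n(y')\ge c\Gamma$ at $y'=y-\varepsilon/R$, for a small fixed $\varepsilon>0$. As $|\cos y-\cos y'|\simeq1/R$, the Christoffel--Darboux formula yields
\[
c\,\Gamma/R\le|S_{2n+1}(y)S_{2n}(y')|+|S_{2n}(y)S_{2n+1}(y')| .
\]
By \eqref{eq:MT} again, $|S_{2n+1}(y)|+|S_{2n+1}(y')|\le C\sqrt{\Gamma/R}$ for at least half of the $n\in(R,2R]$. So there is $a_R\in\{a,a+2\varepsilon/R\}$ such that $|P_n(a_R)|\ge c\sqrt{\Gamma/R}$ for at least $R/4$ of these $n$.

Let $m\le R$ and use \eqref{eq:Chr} at $a_R$. The sequence $T_{\mu,h}e_m$ has $R/4$ entries of modulus at least $c|P_m(a_R)|/\sqrt{R\Gamma}$. Hence c) gives $P_m(a_R)^2R\,\mu(I(a,1/R))\le C$. Letting $R\to\infty$,
\[
\limsup_{\delta\to0}\frac{\mu(I(a,\delta))}{\delta}\le\frac{C}{P_m(a)^2},\qquad a\in[0,\pi],\quad m\in\N .
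\]
The case $m=0$ shows that $d\mu=W\,dx$, and then $P_m^2W\le C$ a.e. for every $m$. \qed

\section{Proof of Theorems \ref{thm:series} and \ref{thm:phase}}
For $W\in\mathcal{G}_2$ we put
\[
b=\tfrac12\log W,\qquad \phi=e^{i\widetilde b},\qquad D=e^{b+i\widetilde b}=\sqrt W\phi .
\]
Thus $D\in H^\infty$ is the Szeg\H{o} function, and $\Theta=\phi_V\overline{\phi_W}$. Let $\mathcal{P}_N$ be the span of $1,z,\dots,z^N$, and let $\sigma_N$ be the component of the constant $1$ orthogonal to $D\mathcal{P}_N$ in $L^2(\T)$. The differences $\sigma_N-\sigma_{N+1}$ are mutually orthogonal. Both theorems follow from the next two propositions, which are proved in Section \ref{sec:struct}.

\begin{propo}\label{propo:struct}
Let $W\in\mathcal{G}_2$. Then
\begin{equation}\label{eq:sigma}
\|\sigma_N\|_2^2\le\frac C{N+1},\quad\|\sigma_N\|_\infty\le C,\quad
\|\sigma_N-\sigma_{N+1}\|_\infty\le C\|\sigma_N-\sigma_{N+1}\|_2 .
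\end{equation}
Moreover,
\begin{equation}\label{eq:repr}
\lambda_np_n^W=\sqrt{2/\pi}\,\Re y_n,\qquad y_n=\overline\phi\,z^{-n}(1-\sigma_{2n}),
\end{equation}
where $0<c\le\lambda_n\le\sqrt2$ and $\{\lambda_n-1\}\in\ell^s(\N)$ for every $s>1$. In particular $|p_n^W|\le C$.
\end{propo}

\begin{propo}\label{propo:kernel}
Let $V,W\in\mathcal{G}_r$, $r\in\{1,2\}$, let $K$ be the kernel of $T_V^W$, and put
\[
\mathcal{E}(n,m)=\lambda_n^W\lambda_m^VK(n,m)-\widehat\Theta(n-m).
\]
Let $R\ge1$ be an integer and $1/r+1/r'=1$.
\begin{enumerate}
\item[a)] There is a sequence $\xi_R$ with $\|\xi_R\|_{\ell^{r'}}\le CR^{-1/r}$ such that
\[
|\mathcal{E}(n,m)|\le\frac{C}{\sqrt{R(1+|n-m|)}}+\xi_R(n+m),\qquad R\le n,m\le4R.
\]
\item[b)] The rows and columns of the submatrices $(\mathcal{E}(n,m))_{n\ge2R,\,m<R}$ and $(\mathcal{E}(n,m))_{n<R,\,m\ge2R}$ have $\ell^{r'}$ norms at most $CR^{-1/r}$.
\end{enumerate}
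\end{propo}

\begin{proof}[Proof of Theorem \ref{thm:series}]
It suffices to prove the right-hand inequality for $V=1$, for all $p$ and $v$. Indeed, the left-hand one then follows by duality from $\int\mathcal{F}_1c\,\mathcal{F}_1c'=\int\mathcal{F}_Wc\,\mathcal{F}_Wc'$, and any two systems can be compared through the cosines.

We take the $c_n$ real and extend $v$ evenly to a weight in $A_p(\T)$. Put $f=\sum c_nz^n$ and $f_J=\sum_{n\in J}c_nz^n$. Conjugation is bounded on $L^p(v)$ \cite{HMW}, so it is enough to obtain a bound by $\|f\|_{L^p(v)}$. By \eqref{eq:repr},
\[
\sum c_np_n^W=\sum c_n(1-\lambda_n)p_n^W+\sqrt{2/\pi}\,\Re\big[\overline\phi\,(\overline f-U)\big],\qquad U=\sum c_nz^{-n}\sigma_{2n}.
\]
We have $L^p(v)\subset L^s$ for some $s\in(1,2)$. By the H\"older and Hausdorff--Young inequalities, the first sum on the right is pointwise at most $C\|c\|_{s'}\le C\|f\|_s$. Only $U$ remains.

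We first record an inequality of Rubio de Francia's type \cite{RdF}. For some $\theta\in(0,1)$ and every family of disjoint intervals $J$,
\begin{equation}\label{eq:RdF}
\Big\|\Big(\sum_J|f_J|^{2/\theta}\Big)^{\theta/2}\Big\|_{L^p(v)}\le C\|f\|_{L^p(v)} .
\end{equation}
To see this, define $p_0$ and $v_0$ by $1/p=(1-\theta)/p_0+\theta/2$ and $v^{1/p}=v_0^{(1-\theta)/p_0}$. For small $\theta$ we have $v_0\in A_{p_0}$, by the self-improvement of $A_p$. The weighted Carleson--Hunt theorem \cite{HY} shows that $f\mapsto(f_J)$ maps $L^{p_0}(v_0)$ into $L^{p_0}(v_0;\ell^\infty)$. It also maps $L^2$ into $L^2(\ell^2)$, and interpolation with change of measure gives \eqref{eq:RdF}.

Put $d_j=\sigma_{2j+2}-\sigma_{2j}$. For $k\ge0$, let $\mathcal{J}_{k,0}$ consist of the single interval $J=[2^k,2^{k+1})$, with $u_J=\sigma_{2^{k+1}}$. For $1\le l\le k$, let $\mathcal{J}_{k,l}$ consist of its dyadic subintervals $J$ of length $2^{k-l}$ that are right halves of their parents, and let $u_J$ be the sum of the $d_j$ over the corresponding left half. Then $\sigma_{2n}=\sum_{J\ni n}u_J$ for $n\ge1$, so that
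\[
U=c_0\sigma_0+\sum_{l\ge0}\sum_{k\ge l}\sum_{J\in\mathcal{J}_{k,l}}u_J\overline{f_J}.
\]
Let $\rho_{k,l}=(\sum_{J\in\mathcal{J}_{k,l}}|u_J|^2)^{1/2}$. By \eqref{eq:sigma}, $\sum_{j\ge2^k}\|d_j\|_\infty^2\le C2^{-k}$. The Cauchy--Schwarz inequality and the orthogonality of the $d_j$ now give
\[
\sum_{J\in\mathcal{J}_{k,l}}|u_J|\le C,\qquad\rho_{k,l}^2\le C2^{-l},\qquad\|\rho_{k,l}\|_2^2\le C2^{-k}.
\]
Let $F_{k,l}$ be the $\ell^{2/\theta}$ norm of $(f_J)_{J\in\mathcal{J}_{k,l}}$, and $F_l$ the $\ell^{2/\theta}$ norm of $(F_{k,l})_k$. By \eqref{eq:RdF}, $\|F_l\|_{L^p(v)}\le C\|f\|_{L^p(v)}$. H\"older's inequality gives
\[
\sum_{J\in\mathcal{J}_{k,l}}|u_Jf_J|\le\Big(\sum_{J\in\mathcal{J}_{k,l}}|u_J|\Big)^{1-\theta}\rho_{k,l}^\theta F_{k,l}\le C2^{-l\theta/4}\rho_{k,l}^{\theta/2}F_{k,l}.
\]
So we only have to prove that, uniformly in $l$,
\begin{equation}\label{eq:emb}
\Big\|\sum_k\rho_{k,l}^{\theta/2}F_{k,l}\Big\|_{L^p(v)}\le C\|F_l\|_{L^p(v)}.
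\end{equation}

Choose $s>1$ so close to $1$ that $s'\theta\ge4$ and that $M_sG=M(G^s)^{1/s}$ is bounded on $L^{p'}(v^{1-p'})$. Let $I$ be a dyadic arc of length $2\pi2^{-k}$. Since $f_J=\Phi_{2^{k+2}}*f_J$ for $J\in\mathcal{J}_{k,l}$, we have $\sup_IF_{k,l}\le C\inf_IMF_l$. Hence, for $G\ge0$,
\[
\int_I\rho_{k,l}^{\theta/2}F_{k,l}\,G\le C\omega_I\inf_I(MF_l\cdot M_sG),\qquad\omega_I=|I|\langle\rho_{k,l}^2\rangle_I^{1/s'} .
\]
By Jensen's inequality, the sum of $\omega_I$ over the arcs of this length inside a dyadic arc $I_0$ is at most $C|I_0|(2^{-k}/|I_0|)^{1/s'}$. Summing in $k$, we get $\sum_{I\subset I_0}\omega_I\le C|I_0|$. Carleson's lemma then gives
\[
\sum_I\omega_I\inf_I(MF_l\cdot M_sG)\le C\int MF_l\cdot M_sG\le C\|F_l\|_{L^p(v)}\|G\|_{L^{p'}(v^{1-p'})},
\]
and \eqref{eq:emb} follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
The factors $\lambda_n$ are bounded above and below. Also, by translation, a Toeplitz matrix is bounded on $\ell^p(\N)$ exactly when its symbol is a multiplier of $\ell^p(\mathbb{Z})$. It therefore suffices to show that $\mathcal{E}$ has the mapping properties in question.

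Split $\mathcal{E}$ into the blocks $n\in\Delta_j$, $m\in\Delta_i$, where $\Delta_0=\{0,1\}$ and $\Delta_i=[2^i,2^{i+1})$. Part a) of Proposition \ref{propo:kernel} covers the blocks with $|i-j|\le1$, except for finitely many bounded entries. Part b), with $R=2^{\max\{i,j\}-1}$, covers the others.

Let $r=2$. For $|i-j|\le1$ the rows and columns of a block have bounded $\ell^1$ norms, so its norm on $\ell^p$ is bounded. For $j\ge i+2$ the block has norm at most $C$ on $\ell^1$ and at most $C2^{(i-j)/2}$ on $\ell^\infty$. Its norm on $\ell^p$ is thus at most $C2^{(i-j)/(2p')}$. For $i\ge j+2$ we get $C2^{(j-i)/(2p)}$ in the same way. Blocks with a given value of $j-i$ occupy disjoint rows and columns, and summation in $j-i$ proves i).

Let $r=1$. Now $|\mathcal{E}(n,m)|\le C(1+n+m)^{-1/2}(1+|n-m|)^{-1/2}$ for all $n,m$, so
\[
|\mathcal{E}f(n)|\le CMf(n)+C\sum_{m>n}\frac{|f(m)|}{m+1}.
\]
The last operator is the adjoint of one dominated by $M$. It is therefore bounded on $\ell^p(\N,w)$ for $w\in A_p(\N)$ and $1\le p<\infty$. This proves ii).
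\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jumps}]
Here $W\in\mathcal{G}_1$, $\Theta=e^{i\widetilde b}$, and $\widetilde b(x)=\frac1\pi\int\log|2\sin\frac{x-t}2|\,db(t)$. Suppose that $b$ has a jump $\gamma\ne0$ at $a$, and put
\[
c_\varepsilon=\frac1\pi\int\log\max\Big\{\varepsilon,\Big|2\sin\frac{a-t}2\Big|\Big\}\,db(t).
\]
By dominated convergence, $\widetilde b(a+\varepsilon s)-c_\varepsilon\to\frac\gamma\pi\log|s|$ in $L^1(-1,1)$ as $\varepsilon\to0$. So, if the jumps are dense in an open interval $I_0$, the essential range of $\Theta$ on each subinterval of $I_0$ is the whole unit circle.

We conclude with an argument of Lebedev and Olevskii \cite{LO}. Let $x_k=x+kt$, $1\le k\le N$, be Lebesgue points of $\Theta$ in $I_0$, and fix $k_0$ and a sign. Choose a Lebesgue point $x'$ within $\delta$ of $x_{k_0}$ at which $\Theta$ is close to that sign. If $\delta$ is small, then for most $t'\in(t-\delta,t+\delta)$ the points $x'+(k-k_0)t'$, $k\ne k_0$, are Lebesgue points at which $\Theta$ is close to $\Theta(x_k)$. Treating each $k_0$ in turn, we find progressions of Lebesgue points on which $\Theta$ is arbitrarily close to any prescribed signs.

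If $\Theta$ were a multiplier of $\ell^p(\mathbb{Z})$, de Leeuw's restriction theorem \cite{dL}, applied to its Fej\'er means, would give $\|\sum\Theta(x_k)c_kz^k\|_p\le C\|\sum c_kz^k\|_p$ for all such progressions. The trigonometric system would then be unconditional in $L^p$, which is false for $p\ne2$. Now apply Theorem \ref{thm:phase}.
\end{proof}

\section{Proof of Proposition \ref{propo:loc}}\label{sec:loc}
The proof uses only orthogonality and the following approximation lemma.

\begin{lem}\label{lem:jackson}
Let $h$ be admissible, $\eta$ a bump of order $k$, and $L\in\N$. There is $q\in\mathcal{C}_L$ such that
\[
|\eta-hq|\le C(1+2^{-k}L)^{-2}(1+2^kd)^{-2}\qquad\text{on }\T\setminus\Xi.
\]
For $h=1$ the same is true with $\eta=\chi_k$.
\end{lem}

\begin{proof}
Put $\delta=2^{-k}$ and $\omega(x)=\prod_{a\in\Xi}(1-\cos(x-a))^{\lceil B\rceil}$. This is a cosine polynomial, of degree $L_0$ say. The function $H=h\omega$ is admissible, and
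\begin{equation}\label{eq:H}
|H(x)|\le C|H(y)|\Big(1+\frac{|x-y|}{d(y)}\Big)^C .
\end{equation}
This is clear if $d(x)\ge d(y)$. Otherwise the bound for $h$ loses a factor $(d(y)/d(x))^B$, which is recovered from the factor of $\omega$ belonging to the point of $\Xi$ nearest to $x$. The other factors are controlled by $|x-a|\le|y-a|(1+|x-y|/d(y))$.

If $L\delta\le2L_0$, take $q=0$. Otherwise put $u=\eta/H$, $R=L-L_0\ge L/2$, and $q=\omega\,(\Phi_R*u)$. Then
\[
\eta(x)-h(x)q(x)=\frac{H(x)}{4\pi}\int_{-\pi}^\pi\Phi_R(t)\big(2u(x)-u(x+t)-u(x-t)\big)\,dt .
\]
The second difference is at most $t^2\sup|u''(y)|$, the supremum being over $y\in\operatorname{supp}\eta$ with $|x-y|\le|t|$. For such $y$ we have $d(y)\simeq\delta$, $|u''(y)|\le C\delta^{-2}/|H(y)|$, and $1+d(x)/\delta\le C(1+|t|/\delta)$. By \eqref{eq:H}, \eqref{eq:Phi} and $R\delta\ge1$,
\[
\Big(1+\frac{d}{\delta}\Big)^2|\eta-hq|\le C\int_{-\pi}^\pi|\Phi_R(t)|\frac{t^2}{\delta^2}\Big(1+\frac{|t|}\delta\Big)^Cdt\le\frac C{(L\delta)^2}.
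\]
For the last assertion, use the same argument with $H=\omega=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propo:loc}]
Let $q$ and $q^*$ be the polynomials given by the lemma for $h$ and for $1/\overline h$. If $n>m+L$, then $\int qP_m^\mu P_n^\nu\,d\nu=0$. If $n<m-L$, then $\int q^*P_m^\mu P_n^\nu\,d\mu=0$. Therefore
\begin{equation}\label{eq:key}
K_\eta(n,m)=\int\varepsilon\,P_m^\mu\,\overline{h}\,P_n^\nu\,d\mu,\qquad
\varepsilon=\begin{cases}\eta-hq,&n>m+L,\\ \eta-q^*/\overline h,&n<m-L.\end{cases}
\end{equation}
Condition \eqref{eq:B} implies that $\int(1+2^kd)^{-2}(P_m^\mu)^2d\mu\le C2^{-k}$. So Bessel's inequality for $\{hP_n^\nu\}$ turns \eqref{eq:key} into \eqref{eq:tail}.

If $\nu$ satisfies \eqref{eq:B}, take $L=|n-m|-1$ and apply the Cauchy--Schwarz inequality in \eqref{eq:key}, assigning one factor $(1+2^kd)^{-1}$ to each polynomial. This gives the first bound in \eqref{eq:point} for $n\ne m$. The case $n=m$ and the second bound follow directly from the Cauchy--Schwarz inequality and \eqref{eq:B}. Finally, \eqref{eq:E} is the same pointwise argument with $h=1$ and $\eta=\chi_k$.
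\end{proof}

\section{Proof of Propositions \ref{propo:struct} and \ref{propo:kernel}}\label{sec:struct}
Fix $r\in\{1,2\}$ and write $\beta_R=\Phi_R*\beta$. By the classical direct and inverse theorems of approximation, $\beta\in\Lambda_r$ if and only if its $L^r$ distance to the trigonometric polynomials of degree less than $R$ is $O(R^{-1/r})$. In that case
\begin{equation}\label{eq:Lambda}
\|\widehat\beta\|_{\ell^{r'}(|k|\ge R)}\le\|\beta-\beta_R\|_r\le CR^{-1/r}.
\end{equation}
The symbol $O_R$ denotes a function with $\|O_R\|_\infty\le C$ and $\|O_R\|_r^r\le C/R$, and hence $\|O_R\|_2^2\le C/R$. We use two lemmas, whose proofs are given in Section \ref{sec:lemmas}.

\begin{lem}\label{lem:approx}
Let $\beta,\gamma\in\Lambda_r$ have real parts satisfying \eqref{eq:RH}, and let $R\ge1$. There is a trigonometric polynomial $q$ of degree less than $R$ such that
\[
e^\beta q=e^{\gamma}+e^{\gamma_R}O_R,\qquad|q|\le C|e^{\gamma_R-\beta_R}| .
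\]
If $\gamma-\beta$ is even, or has no negative frequencies, the same is true of $q$.
\end{lem}

\begin{lem}\label{lem:nik}
Let $W\in\mathcal{G}_2$, and let $t$ be a trigonometric polynomial of degree less than $R$. Then
\[
\|e^{b_R}t\|_2+R^{-1/2}\|e^{b_R}t\|_\infty\le C\|\sqrt W\,t\|_2 .
\]
Moreover, $b_{R'}\le b_R+C$ whenever $R,R'\ge1$ and $R'\ge R/2$.
\end{lem}

Lemma \ref{lem:approx} with $\beta=0$ shows that $e^{i\vartheta}\in\Lambda_r$ for every real $\vartheta\in\Lambda_r$. So \eqref{eq:Lambda} applies to all products of $\phi_V^{\pm1}$ and $\phi_W^{\pm1}$.

\begin{proof}[Proof of Proposition \ref{propo:struct}]
As in the classical theory for weights bounded below \cite{Ge}, we estimate $\sigma_N$ by approximating $1/D$. Write $1-\sigma_N=Dq_N$ with $q_N\in\mathcal{P}_N$. Lemma \ref{lem:approx} with $R=N+1$, $\beta=b+i\widetilde b$ and $\gamma=0$ gives $q\in\mathcal{P}_N$ such that $Dq=1+O_R$ and $e^{b_R}|q|\le C$. Hence $\|\sigma_N\|_2^2\le C/R$ and $\|D(q_N-q)\|_2^2\le C/R$. By Lemma \ref{lem:nik},
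\begin{equation}\label{eq:qN}
e^{b_{R'}}|q_N|\le C,\qquad R'\ge\max\{1,(N+1)/2\}.
\end{equation}
Letting $R'\to\infty$, we get $|Dq_N|\le C$, so $\|\sigma_N\|_\infty\le C$.

Put $D_0=\widehat D(0)=e^{\widehat b(0)}$. By \eqref{eq:RH}, $\|D\|_\infty\le CD_0$. Let $\varphi_N=\kappa_Nz^N+\cdots$ be the orthonormal polynomials of $W\,dx/2\pi$ on the circle. The formula for their reproducing kernel at the origin \cite[Section 11.3]{Sz} gives $q_N=D_0\kappa_Nz^N\overline{\varphi_N}$. Since $\kappa_N\ge\kappa_0=1/\|D\|_2$, we conclude that $|D\varphi_N|\le C$. As $\sigma_N-\sigma_{N+1}$ is a multiple of the unit vector $D\varphi_{N+1}$, this completes the proof of \eqref{eq:sigma}.

Since $W$ is even, $q_N$ has real coefficients. The function $y_n=\sqrt Wz^{-n}q_{2n}$ is the orthogonal projection of $\overline\phi z^{-n}$ onto the span of $\sqrt Wz^j$, $|j|\le n$. Moreover, $\langle\overline\phi z^{-n},\sqrt Wz^j\rangle$ equals $0$ for $j>-n$ and $D_0$ for $j=-n$. Thus $\Re y_n$ belongs to $\sqrt W\mathcal{C}_n$ and is orthogonal to $\sqrt W\mathcal{C}_{n-1}$. This gives \eqref{eq:repr}, with
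\[
\lambda_n=\sqrt{2\pi}\,D_0\,\widehat{P_n^W}(n)\le\sqrt2 .
\]
If $k_n$ is the coefficient of $\cos nx$ in $P_n^W$, then $1=k_n\int_0^\pi P_n^W\cos nx\,W\,dx\le k_n\sqrt\pi\|D\|_\infty$. Hence $\lambda_n\ge c$. Finally, by Pythagoras' theorem,
\[
\lambda_n^2=2\|\Re y_n\|_2^2=1+\Re\widehat{\phi^2}(-2n)-2\|\Re(\overline\phi z^{-n}\sigma_{2n})\|_2^2 .
\]
So $\sum_{n\ge R}|\lambda_n-1|^2\le C/R$, by \eqref{eq:Lambda} and \eqref{eq:sigma}. H\"older's inequality on dyadic blocks now shows that $\{\lambda_n-1\}\in\ell^s(\N)$ for $s>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propo:kernel}]
a) Put $\Psi=\overline{\phi_V\phi_W}$. By \eqref{eq:repr}, $\lambda_n^W\lambda_m^VK(n,m)$ is the real part of the mean over $\T$ of
\[
\overline\Theta z^{n-m}(1-\sigma^V_{2m})(1-\overline{\sigma^W_{2n}})+\Psi z^{-n-m}(1-\sigma^V_{2m})(1-\sigma^W_{2n}).
\]
The terms without $\sigma$ give $\widehat\Theta(n-m)$, which is real, and $\widehat\Psi(n+m)$, which goes into $\xi_R$ by \eqref{eq:Lambda}. The terms with two factors $\sigma$ are $O(1/R)$ by \eqref{eq:sigma}.

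Up to sign and conjugation, each of the four remaining terms has the form $\widehat{F\sigma_N}(k)$. Here $F=e^{i\vartheta}$ with $\vartheta\in\Lambda_r$ real, and $(N,k)$ is $(2m,m\pm n)$ or $(2n,n\pm m)$. In all cases $N\ge R$ and
\[
j:=\min\{|k|,|N-k|\}=|n-m|,
\]
and $k>N$ can occur only for $k=n+m$. Below, $D$ and $\phi$ belong to the same weight as $\sigma_N$. There are three cases.

If $k<0$, we use that $\sigma_N$ has no negative frequencies:
\[
|\widehat{F\sigma_N}(k)|\le\|\sigma_N\|_2\|\widehat F\|_{\ell^2(|l|\ge j)}\le C(Rj)^{-1/2}.
\]

If $0\le k\le N$, Lemma \ref{lem:approx} provides $q$ of degree at most $j$ with $Dq=\overline F+O_{j+1}$. Since $z^kq\in\mathcal{P}_N$,
\[
|\widehat{F\sigma_N}(k)|=|\langle\sigma_N,z^k(\overline F-Dq)\rangle|\le C(R(j+1))^{-1/2}.
\]

If $k>N$, put $s=\overline\phi{}^{\,2}$ and $u=s(1-\sigma_N)=\overline Dq_N$. Then
\[
F\sigma_N=F\phi^2(s-s_R)+F\phi^2(s_R-u).
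\]
The first summand does not depend on $N$ and has $L^r$ norm at most $CR^{-1/r}$. Its coefficient at $k=n+m$ therefore goes into $\xi_R$. The function $s_R-u$ has spectrum in $(-\infty,N]$ and $L^2$ norm at most $CR^{-1/2}$. By \eqref{eq:Lambda} for $F\phi^2\in\Lambda_2$, the $k$-th coefficient of the second summand is at most $C(Rj)^{-1/2}$. This proves a).

b) By symmetry we consider only $m<R$ and $n\ge2R$. The term $\widehat\Theta(n-m)$ is covered by \eqref{eq:Lambda}. Let $b=\frac12\log V$. Lemma \ref{lem:approx} gives $q\in\mathcal{C}_{R-1}$ with $\sqrt V-\sqrt Wq=e^{b_R}\varepsilon$, where $\varepsilon=O_R$. By orthogonality,
\begin{equation}\label{eq:far}
\int_0^\pi\sqrt V\,t\,p_n^W\,dx=\int_0^\pi e^{b_R}t\,\varepsilon\,p_n^W\,dx,\qquad t\in\mathcal{C}_{R-1},\quad n\ge2R.
\end{equation}
For $t=P_m^V$ the left side is $K(n,m)$, and $e^{b_R}|t|\le C$ by \eqref{eq:repr} and \eqref{eq:qN}. If $r=1$, we obtain $|K(n,m)|\le C\|\varepsilon\|_1\le C/R$, as required.

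If $r=2$, Bessel's inequality gives $\sum_{n\ge2R}|K(n,m)|^2\le C\|\varepsilon\|_2^2\le C/R$. For general $t$, Lemma \ref{lem:nik} and $|p_n^W|\le C$ bound \eqref{eq:far} by $CR^{-1/2}\|\sqrt V\,t\|_2$. This means that $\sum_{m<R}|K(n,m)|^2\le C/R$.
\end{proof}

\section{Proof of Lemmas \ref{lem:approx} and \ref{lem:nik}}\label{sec:lemmas}
Let $\beta\in\Lambda_r\subset\Lambda_2$. By \eqref{eq:Lambda} and Nikolskii's inequality, $\|\beta_{2R}-\beta_R\|_\infty\le C$. Summing dyadic pieces with Bernstein's inequality, we get
\begin{equation}\label{eq:bloch}
|\beta_R(x-t)-\beta_R(x)|\le C\log(2+R|t|),\qquad\|\beta_R(\cdot-t)-\beta_R\|_2\le C|t|^{1/2}.
\end{equation}
If $x\in I$ and $|I|=1/R$, then $\langle|\beta-\beta_R|\rangle_I\le CR^{1/2}\|\beta-\beta_R\|_2\le C$. Hence
\begin{equation}\label{eq:mean}
|\beta_R(x)-\langle\beta\rangle_I|\le C .
\end{equation}
In particular, $\Re\beta\le\Re\beta_R+C$ a.e. if $\Re\beta$ satisfies \eqref{eq:RH}.

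\begin{proof}[Proof of Lemma \ref{lem:approx}]
For $\Re u\le C$ we have $|e^u-1|\le C'\min\{1,|u|\}$. So \eqref{eq:Lambda} gives
\[
e^\beta=e^{\beta_R}(1+O_R),\qquad e^\gamma=e^{\gamma_R}(1+O_R).
\]
Put $\alpha=\gamma-\beta$ and $q=\Phi_R*e^{\alpha_R}$. This polynomial inherits evenness and analyticity from $\alpha$, and it suffices to show that $e^{-\alpha_R}q=1+O_R$. With $u_t=\alpha_R(\cdot-t)-\alpha_R$,
\[
e^{-\alpha_R}q-1=\int_{-\pi}^\pi\Phi_R(t)(e^{u_t}-1)\frac{dt}{2\pi}
=\Phi_R*(\alpha_R-\alpha)+\int_{-\pi}^\pi\Phi_R(t)(e^{u_t}-1-u_t)\frac{dt}{2\pi}.
\]
The middle expression is bounded, by \eqref{eq:Phi} and \eqref{eq:bloch}. On the right, the first term has $L^r$ norm at most $CR^{-1/r}$. For the second, \eqref{eq:bloch} gives
\[
|e^{u_t}-1-u_t|\le|u_t|^2e^{|u_t|}\le C|u_t|^{2/r}(1+R|t|)^C,\qquad\big\||u_t|^{2/r}\big\|_r\le C|t|^{1/r}.
\]
Minkowski's inequality and \eqref{eq:Phi} yield the bound $CR^{-1/r}$ again.
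\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:nik}]
After multiplication by a power of $z$, we may assume that $t$ is an analytic polynomial of degree at most $2R$. Let $\mathsf{P}$ be the Poisson kernel of radius $e^{-1/R}$, so that $\|\mathsf{P}\|_2\le CR^{1/2}$. By \eqref{eq:Lambda} and \eqref{eq:bloch},
\[
|\mathsf{P}*b-b_R|\le\|\mathsf{P}\|_2\|b-b_R\|_2+|\mathsf{P}*b_R-b_R|\le C .
\]
Since $D$ is outer, $|\mathsf{P}*D|=e^{\mathsf{P}*b}$. Therefore $e^{b_R}|\mathsf{P}*t|\le C|\mathsf{P}*(Dt)|$.

We recover $t$ from $\mathsf{P}*t$ by convolution with the kernel whose coefficients are $e^{j/R}\psi(j/4R)$. This kernel also satisfies \eqref{eq:Phi}. Using \eqref{eq:bloch} once more, we obtain
\[
e^{b_R(x)}|t(x)|\le C\int_{-\pi}^\pi\frac{R}{(1+R|y|)^2}\,|\mathsf{P}*(Dt)(x-y)|\,dy .
\]
The function $\mathsf{P}*(Dt)$ has $L^2$ norm at most $\|Dt\|_2$ and supremum at most $CR^{1/2}\|Dt\|_2$. This proves the first assertion.

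For the second, take $x\in I$ with $|I|=1/R'\le2/R$. By \eqref{eq:mean} and \eqref{eq:bloch},
\[
b_{R'}(x)\le\langle b\rangle_I+C\le\langle b_R\rangle_I+C\le b_R(x)+C. \qedhere
\]
\end{proof}

\end{document}
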